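\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
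\DeclareMathOperator{\diag}{diag}

\title{The exact order of accuracy of the Gaussian model\\ for weakly correlated loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the recombination rate $\rho$ is large, a stationary neutral population can be modelled by independent allele frequencies together with Gaussian linkage disequilibrium. Jenkins, Fearnhead and Song introduced this model for two loci and showed that it gives the probability of each fixed sample with error $O(\rho^{-2})$. We determine its total error up to constant factors, for all large sample sizes and for the whole population. We allow any number of loci, any recombination pattern that separates them, and any irreducible finite-alleles mutation. For samples of size $n$ up to a small multiple of $\rho$ the error has order $(n/\rho)^2\eta(n)$. The total variation distance between the model and the stationary Wright--Fisher diffusion has order $\eps(\rho)$. Here $\eta$ and $\eps$ are explicit functionals of the one-locus stationary laws, and both tend to zero. We also prove a local limit theorem for the stationary Moran model, with error $O(\eps(\rho))$ uniformly in the population size $N\ge\rho$.
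\end{abstract}

\section{Introduction}

Likelihood methods in population genetics need the probability of observing a given sample of haplotypes. For loci linked by a finite recombination rate no closed form is known, either for this sampling distribution or for the stationary law of the Wright--Fisher diffusion from which the sample is drawn. Progress is possible when the population-scaled recombination rate $\rho$ is large. The loci become independent as $\rho\to\infty$ \citep{Eth79}, and the probability of a fixed sample has an expansion
\begin{equation}\label{eq:expansion}
q=q_0+\frac{q_1}{\rho}+O(\rho^{-2}).
\end{equation}
For two loci, \citet{JS09,JS10} found $q_1$, and \citet{JS12} gave an algorithm for the later coefficients. \citet{BS12} found $q_1$ for any number of loci, and \citet{Alb23} extended their formula to general recombination patterns by a coupling argument.

\citet{JFS15} proposed a model that lies behind \eqref{eq:expansion}. They proved a central limit theorem for linkage disequilibrium (LD) in a two-locus Moran model over time windows of length $O(1/\rho)$. From the equilibrium of the limit they built a \emph{Gaussian model} of the stationary population, in which allele frequencies are independent and LD is conditionally normal. Its sampling distribution is explicit. They showed that it agrees with \eqref{eq:expansion}, and they examined its accuracy numerically. This leaves two questions. A limit theorem on short windows does not show that the stationary population is close to the Gaussian model. And an $O(\rho^{-2})$ bound for each fixed sample does not say how large a sample the model can describe.

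We answer both questions, with matching upper and lower bounds and for any number of loci. Let $p_u$ be the frequency of haplotype $u$ in a stationary population with independent loci, and put
\begin{equation}\label{eq:rates}
\eta(m)=\sum_u\E\frac{mp_u}{(1+mp_u)^{3/2}},\qquad
\eps(m)=\sum_u\E\frac{1}{(1+mp_u)^{1/2}}.
\end{equation}
Both tend to zero as $m\to\infty$. Our main result, Theorem~\ref{thm:main}, shows that the error of the Gaussian sampling formula, summed over all samples of size $n$, has order $(n/\rho)^2\eta(n)$ for $n_0\le n\le c_0\rho$. For the whole population the total variation error has order $\eps(\rho)$. The same order holds for every $n\ge c_0\rho$ once negative frequencies are discarded. So the model is asymptotically exact uniformly in the sample size. Under parent-independent mutation, $\eps(\rho)$ is $\rho^{-\min(\alpha,1/2)}$ up to an explicit power of $\log\rho$, where $\alpha$ is the smallest Dirichlet parameter. Theorem~\ref{thm:moran} gives the bound $O(\eps(\rho))$ for the stationary Moran model in the whole range $1\le\rho\le N$, which includes recombination probabilities that do not tend to zero.

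The proof uses the generator form of Stein's method \citep{Bar90}. As in the prelimit approach of \citet{Bra22} and \citet{BG23}, we solve the Poisson equation of the process being approximated. As \citet{GRR17} do at one locus, we control the solution through the number of ancestral lineages. That the Ornstein--Uhlenbeck operator is the leading part of the rescaled two-locus generator was shown by \citet{JS12}. We add three ingredients. First, we bound derivatives of sampling polynomials on their natural scale, up to the boundary of the simplex. Second, the whole population has only $O(\rho)$ ancestors at time $1/\rho$ in the past, which reduces the population to a sample of size $O(\rho)$. Third, a sign statistic detects the skewness of LD and gives the lower bounds.

Section~\ref{sec:notation} fixes notation and recalls the earlier result. Section~\ref{sec:diffusion} treats the diffusion and Section~\ref{sec:moran} the Moran model. Section~\ref{sec:discussion} discusses the scope of the results.

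\section{Notation and previous results}\label{sec:notation}

There are $\ell\ge2$ loci, indexed by $[\ell]=\{1,\dots,\ell\}$. Locus $k$ has a finite set $E_k$ of at least two alleles. Haplotypes $u,v,w$ are elements of $E=\prod_kE_k$, the unit vectors are $\be_u$, and $\Delta$ is the simplex of probability vectors on $E$. For an array $z$ indexed by $E$ and $A\subseteq[\ell]$, let $z^A$ be its marginal on $A$, with entry $z^A_u$ at the restriction of $u$. Write $z^k=z^{\{k\}}$ and $\Pi z=\bigotimes_kz^k$. For a partition $\cB$ of $[\ell]$, write $z^{\cB}=\bigotimes_{B\in\cB}z^B$. We put $\Gamma(z)=\diag(z)-z\otimes z$, and $\nabla^jF[T]=\sum T_{u_1\dots u_j}\partial_{u_1}\cdots\partial_{u_j}F$ for a tensor $T$. For a signed measure $\mu$, we write $\mu F=\int F\dd\mu$, and $\|\mu\|$ is the total mass of $|\mu|$.

Locus $k$ mutates at rate $\theta_k/2>0$ according to an irreducible stochastic matrix $P^k$. Let $Q$ be the resulting rate matrix on $E$. Recombination is described by a probability distribution $(r_{\cB})$ on partitions, whose blocks are inherited from different parents. Let $\lambda_A$ be the probability that $A$ is not contained in one block. We assume that $\lambda_A>0$ whenever $|A|\ge2$. The Wright--Fisher diffusion on $\Delta$ has generator $\sL=\sL_1+\rho\sR$, where
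\[
\sL_1F=\tfrac12\nabla^2F[\Gamma(z)]+\nabla F[zQ],\qquad
\sR F=\nabla F[R(z)],\qquad R(z)=\tfrac12\sum_{\cB}r_{\cB}(z^{\cB}-z).
\]
Its semigroup is $\sP_t$ and its stationary law is $\pi$. An ordered sample $\bu\in E^n$ has probability $q(\bu)=\pi(z_{u_1}\cdots z_{u_n})$.

Throughout, $\rho\ge1$. The positive constants $c$ and $C$ may change from line to line. They, and the constants implied by $O$ and $\asymp$, depend only on $E$, the mutation parameters and $(r_{\cB})$.

Let $\pi_k$ be the stationary law of the one-locus diffusion at locus $k$. Under $\E$, the vectors $x^k\sim\pi_k$ are independent. We write
\[
x=(x^1,\dots,x^\ell),\qquad p=\bigotimes_kx^k,\qquad p_*=\min_up_u,\qquad b_u=p_u+\sum_{v\ne u}p_vQ_{vu},
\]
and $\E_x$ denotes conditional expectation given $x$. With $\psi(s)=s(1+s)^{-3/2}$ we have $\eta(m)=\sum_u\E\psi(mp_u)$. Let $\sL_0$ be the generator of the $\ell$ independent one-locus diffusions, so that $\sL_0p=pQ$. Put $\langle f,g\rangle=\sL_0(fg)-f\sL_0g-g\sL_0f$. For monomials $f,g$ in the variables $x^k_i$, with exponents $a^k_i$ and $\tilde a^k_i$,
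\begin{equation}\label{eq:bracket}
\langle f,g\rangle=fg\sum_k\Big(\sum_i\frac{a^k_i\tilde a^k_i}{x^k_i}-\sum_{i,j}a^k_i\tilde a^k_j\Big).
\end{equation}
This is a polynomial divisible by $f$ and by $g$.

The result that we improve is the following.

\begin{theorem}[\citealp{JFS15}, Theorems 3.1 and 3.2]\label{thm:JFS}
Let $\ell=2$ and $\lambda_{\{1,2\}}=1$.
\begin{enumerate}
\item[(i)] Consider a Moran model of size $N\to\infty$ with $\rho$ proportional to $N^{1-\beta}$, where $0<\beta<1$. Its fluctuations about the deterministic decay of LD, multiplied by $\sqrt\rho$ and observed at times $t/\rho$, converge to a Gaussian diffusion, provided that they converge at time zero.
\item[(ii)] Given $x$, let $D$ be centred Gaussian with covariance $\Gamma(x^1)\otimes\Gamma(x^2)/\rho$. For each fixed sample, the sampling probability computed from the frequencies $p+D$ satisfies \eqref{eq:expansion}.
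\end{enumerate}
\end{theorem}

\section{Diffusion model}\label{sec:diffusion}

\subsection{The Gaussian model and its error}

We measure LD by the central moments
\[
D^A(z)=\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,z^B\otimes\bigotimes_{k\in A\setminus B}z^k,\qquad |A|\ge2.
\]
If $\sum_uz_u=1$, each $D^A$ sums to zero in each index, and M\"obius inversion gives
\[
z=\Pi z+\sum_{|A|\ge2}D^A(z)\otimes\bigotimes_{k\notin A}z^k.
\]
The change of variables $z\mapsto((z^k),(D^A))$ is triangular with respect to inclusion of sets, and its Jacobian is constant.

Given $x$, let $\xi^A$, $|A|\ge2$, be independent centred Gaussian arrays with covariances $\lambda_A^{-1}\bigotimes_{k\in A}\Gamma(x^k)$. The \emph{Gaussian model} is the law $\gamma$ of
\[
Z=p+\rho^{-1/2}\xi,\qquad \xi=\sum_{|A|\ge2}\xi^A\otimes p^{[\ell]\setminus A}.
\]
Thus $Z^k=x^k$ and $D^A(Z)=\rho^{-1/2}\xi^A$. For two loci this is the model in Theorem~\ref{thm:JFS}(ii). Let $\Gamma_A$ be the $E\times E$ matrix $\bigotimes_{k\in A}\Gamma(x^k)\otimes\bigotimes_{k\notin A}(x^k\otimes x^k)$. Then
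\begin{equation}\label{eq:Sigma}
\Gamma(p)=\sum_{A\ne\varnothing}\Gamma_A,\qquad
\Sigma:=\E_x[\xi\otimes\xi]=\sum_{|A|\ge2}\lambda_A^{-1}\Gamma_A.
\end{equation}
By Isserlis' theorem, the sampling formula of the model is
\begin{equation}\label{eq:qG}
q_G(\bu):=\E[Z_{u_1}\cdots Z_{u_n}]
=\sum_M\rho^{-|M|}\,\E\Big[\prod_{\{i,j\}\in M}\Sigma_{u_iu_j}\prod_{i\text{ unmatched}}p_{u_i}\Big],
\end{equation}
where $M$ runs over the partial matchings of $[n]$. This is a linear combination of products of one-locus sampling probabilities. Since $Z$ may have negative entries, we also define $q_G^+(\bu)=\E[Z_{u_1}\cdots Z_{u_n};Z\in\Delta]$. The total errors are
\[
\cE_n=\sum_{\bu\in E^n}|q(\bu)-q_G(\bu)|,\qquad
\cE_n^+=\sum_{\bu\in E^n}|q(\bu)-q_G^+(\bu)|.
\]

\begin{theorem}\label{thm:main}
There are positive constants $c_0$, $n_0$ and $\rho_0$ with the following properties.
\begin{enumerate}
\item[(i)] For $n_0\le n\le c_0\rho$,
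\[
c\Big(\frac n\rho\Big)^2\eta(n)\le\cE_n\le C\Big(\frac n\rho\Big)^2\eta(n).
\]
The upper bound holds for all $1\le n\le c_0\rho$.
\item[(ii)] For $\rho\ge\rho_0$ and all $n\ge c_0\rho$,
\[
c\,\eps(\rho)\le\cE_n^+\le\|\pi-\gamma\|\le C\eps(\rho).
\]
\end{enumerate}
Moreover, $\eta(m)\le\eps(m)\to0$ as $m\to\infty$.
\end{theorem}

\begin{remark}
For fixed $n$, part (i) gives Theorem~\ref{thm:JFS}(ii), and it identifies the coefficient $q_1$ of \citet{BS12} and \citet{Alb23} with the terms $|M|=1$ in \eqref{eq:qG}. The upper bounds also cover partially observed haplotypes, by summing over the missing alleles.
\end{remark}

\begin{remark}
Some truncation is necessary in part (ii). For even $n$ we have $\sum_{\bu}|q_G(\bu)|\ge\E(1-Z_u)^n\ge2^n\Prob(Z_u\le-1)\ge c\,2^ne^{-C\rho}$. So $\cE_n$ grows exponentially once $n/\rho$ is large.
\end{remark}

\begin{corollary}\label{cor:PIM}
Suppose that $P^k_{ij}=P^k_j$ for all $k,i,j$. Let $\alpha=\min_{k,j}\theta_kP^k_j$, and let $J$ be the number of loci at which this minimum is attained. Then Theorem~\ref{thm:main} holds with the rates
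\[
\eta(m)\asymp\eps(m)\asymp
\begin{cases}
m^{-\alpha}(\log m)^{J-1},&\alpha<1/2,\\
m^{-1/2}(\log m)^{J},&\alpha=1/2,\\
m^{-1/2},&\alpha>1/2,
\end{cases}
\qquad m\ge2.
\]
\end{corollary}

\begin{proof}
The law $\pi_k$ is Dirichlet with parameters $\theta_kP^k_j$ \citep{Wri49}. Hence $-\log p_*$ is a sum of independent variables whose tails are comparable to exponential tails with rates $\min_j\theta_kP^k_j$. It follows that $\Prob(p_*\le s)\asymp s^\alpha(1+\log(1/s))^{J-1}$ for $s\le1$. The order of $\eps$ now follows from
\[
\eps(m)\asymp m^{-1/2}\Big(1+\int_{1/m}^1\Prob(p_*\le s)s^{-3/2}\dd s\Big).
\]
For $0<\delta<1$ we have $\eps(m)\le2\delta^{-1}\eta(m)+|E|\,\Prob(mp_*\le\delta)$, and the last probability is at most $C\delta^{\alpha/2}\eps(m)$. A small fixed $\delta$ gives $\eps\le C\eta$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:main}.

\subsection{One-locus distributions}

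\begin{lemma}\label{lem:one}
Let $m\ge1$ and $a\ge1$.
\begin{enumerate}
\item[(a)] We have $cm^{-1/2}\le\eta(m)\le\eps(m)$. The ratios $\eta(am)/\eta(m)$ and $\eps(am)/\eps(m)$ lie in $[a^{-1/2},a]$.
\item[(b)] For every $u$, $\E[b_u/(1+mp_u)]\le C\eta(m)$.
\item[(c)] Almost surely $p_*>0$. In particular $\eps(m)\to0$.
\item[(d)] The law $\pi_k$ has a smooth positive density in the open simplex. Fix an interior point $x^k$ with smallest entry $x^k_*$, and use the chart $y\mapsto(x^k_i+(x^k_*x^k_i)^{1/2}y_i)_i$, where $\sum_i(x^k_i)^{1/2}y_i=0$. On $\|y\|_2\le1/2$, the density divided by its value at $y=0$ is at least $c$, and its derivatives of orders $0$ to $3$ are bounded by $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:rates} and $\max_up_u\ge1/|E|$.

For (b), note that $b_u\le\sL_0p_u+Cp_u$, that $p_u/(1+mp_u)\le1/m$, and that $\langle p_u,p_u\rangle\le Cp_u$. The identity $\E\sL_0\log(1+mp_u)=0$ gives
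\[
\E\frac{\sL_0p_u}{1+mp_u}=\E\frac{m\langle p_u,p_u\rangle}{2(1+mp_u)^2}\le C\eta(m).
\]

For (c), dominated convergence gives $\eta(m)\to0$, since $\psi$ vanishes at $0$ and at $\infty$. So (b) gives $\E[b_u;p_u=0]=0$. Almost surely, therefore, $p_u=0$ forces $p_v=0$ whenever $Q_{vu}>0$. As $Q$ is irreducible, no $p_u$ vanishes.

For (d), on $\|y\|_2\le3/4$ every frequency lies between $1/4$ and $7/4$ times its value at $y=0$. In this chart, $x^k_*$ times the one-locus generator is therefore uniformly elliptic. Its coefficients and their derivatives are bounded independently of $x^k$. The law $\pi_k$ solves the adjoint equation. The claim follows from elliptic regularity, Harnack's inequality and interior estimates \citep[Chapter 8]{GT01}.
\end{proof}

\subsection{Sampling polynomials and their ancestry}

Test functions will be polynomials on $\mathbb H=\{\zeta\in\mathbb C^E:\sum_u\zeta_u=1\}$. Its tangent space is $\mathbb T=\{h\in\mathbb C^E:\sum_uh_u=0\}$. Let $\cF_n$ be the set of polynomials
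\[
F(z)=\sum_{\bu\in E^n}\phi(\bu)z_{u_1}\cdots z_{u_n},\qquad|\phi|\le1.
\]
These sets are convex and increase with $n$, and $\cE_n=\sup_{F\in\cF_n}|\pi F-\gamma F|$. Hence $\cE_n$ is nondecreasing in $n$, and likewise $\cE_n^+$.

For $z\in\Delta$ and $m\ge1$, the resolution of a sample of size $m$ is described by the weights and tensor norms
\[
\omega_u=\frac{\sqrt{1+mz_u}}{m},\qquad
|T|_{z,m}=\sum\frac{|T_{u_1\dots u_j}|}{\omega_{u_1}\cdots\omega_{u_j}}.
\]
We drop the subscripts when they are clear. Note that $1/\omega_u\le\min\{m,\sqrt{m/z_u}\}$, and that $a|h|_{z,m}^2\le|h|_{z,am}^2$ for $a\ge1$. Define
\[
\|F\|_m=\sup_{\zeta\in\mathbb H}\frac{|F(\zeta)|}{\|\zeta\|_1^m},\qquad
[F]_m=\sup_{p,\;h\in\mathbb T}|F(p+h)|\exp(-|h|_{p,m}^2),
\]
where $p$ runs over product probability vectors. Both quantities decrease with $m$, and $\|F\|_n\le1$ for $F\in\cF_n$.

If $|F(z+h)|\le e^{|h|^2}$ for all $h\in\mathbb T$, then
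\begin{equation}\label{eq:cauchy}
|\nabla^jF(z+h)[T]|\le C|T|e^{2|h|^2},\qquad T\in\mathbb T^{\otimes j},\quad j\le4.
\end{equation}
To see this, choose $v$ with $z_v$ maximal and expand $T$ in the basis $\be_u-\be_v$, $u\ne v$. The coefficients are entries of $T$, and $|\be_u-\be_v|\le2/\omega_u$. Now apply Cauchy's estimate.

Let $\Phi_t$ be the flow of $\dot z=R(z)$. By \citet{BB16}, $\Phi_tz=\sum_{\cB}a_t(\cB)z^{\cB}$. Here $a_t$ is the law at time $t$ of a partition that starts as one block, and whose blocks are independently split by $\cB$ at rate $r_{\cB}/2$. This partition consists of singletons except with probability $Ce^{-ct}$. The formula extends $\Phi_t$ to $\mathbb H$, with $\|\Phi_t\zeta\|_1\le\|\zeta\|_1^\ell$. For a polynomial $F$, define the polynomial
\[
\sS F=\int_0^\infty(F\circ\Phi_t-F\circ\Pi)\dd t.
\]
Since $R\circ\Pi=0$, we have
\begin{equation}\label{eq:SR}
\sS\sR F=F\circ\Pi-F.
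\end{equation}

\begin{lemma}\label{lem:poly}
Let $m\ge1$, and let $F$ be a polynomial with $\|F\|_m\le1$.
\begin{enumerate}
\item[(a)] For $z\in\Delta$ and $h\in\mathbb T$, $\|z+h\|_1^m\le\exp(|E|+|h|_{z,m}^2)$. In particular $[F]_m\le C$.
\item[(b)] $\|\sL_1F\|_{Cm}\le Cm$.
\item[(c)] $[\sS F]_{Cm}\le C$.
\item[(d)] If $m$ is an integer, then $cF\in\cF_{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\zeta=z+h$ and $a_u=z_u+1/m=m\omega_u^2$. Then
\[
|\zeta_u|-\operatorname{Re}\zeta_u\le\frac{|\zeta_u-a_u|^2}{2a_u}\le\frac1m\Big(\frac{|h_u|^2}{\omega_u^2}+1\Big).
\]
Summing over $u$ gives $m(\|\zeta\|_1-1)\le|E|+|h|^2$.

(b) Fix $\zeta\in\mathbb H$ and let $a=\|\zeta\|_1\ge1$. If $a>2$, Cauchy's estimate with a fixed radius gives $|\sL_1F(\zeta)|\le Ca^2(a+1)^m\le Ca^{4m}$. If $a\le2$, put $z_u=|\zeta_u|/a$. Then $\sum_{z_u>0}|\zeta_u-z_u|^2/z_u=a^2-1$, so $|\zeta-z|_{z,m}^2\le Cm\log a$. Also $|\Gamma(\zeta)|_{z,m}+|\zeta Q|_{z,m}\le Cm$. Part (a) and \eqref{eq:cauchy} give $|\sL_1F(\zeta)|\le Cma^{Cm}$.

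(c) Let $\zeta=p+h$. It suffices to show that
\begin{equation}\label{eq:flowbound}
|F(\Phi_t\zeta)-F(\Pi\zeta)|\le Ce^{-ct}e^{C|h|^2}.
\end{equation}
Put $\omega_u^B=(1+mp^B_u)^{1/2}/m$. For disjoint sets $B$ and $B'$,
\[
|h^B_u|\le|h|\,\omega_u^B,\qquad
\omega^B_u\omega^{B'}_u\le\sqrt{2/m}\;\omega_u^{B\cup B'},\qquad
\omega_u^Bp_u^{B'}\le\omega_u^{B\cup B'}.
\]
If $|h|\le\sqrt m$, expanding $\zeta^{\cB}=\bigotimes_{B\in\cB}(p^B+h^B)$ thus gives $|\zeta^{\cB}-p|\le C|h|$ for every $\cB$. Hence $|\Pi\zeta-p|\le C|h|$ and $|\Phi_t\zeta-\Pi\zeta|\le Ce^{-ct}|h|$, and \eqref{eq:cauchy} gives \eqref{eq:flowbound}. If $|h|>\sqrt m$, Cauchy's estimate with a fixed radius bounds the left side of \eqref{eq:flowbound} by $Ce^{-ct}2^m\|\zeta\|_1^{\ell(m+1)}$. Now use (a) and $2^m\le e^{|h|^2}$.

(d) The degree of $F$ is at most $m$. Its homogeneous extension of degree $2m$ to $\mathbb C^E$, written $\tilde F(\zeta)=\sum_{\bn}\binom{2m}{\bn}\phi(\bn)\zeta^{\bn}$, satisfies $|\tilde F(\zeta)|\le|\sum_u\zeta_u|^m\|\zeta\|_1^m$. Fix $\bn$, put $z=\bn/(2m)$, and choose $v$ with $n_v$ maximal. On the torus $\zeta_u=z_ue^{\ii t_u}$,
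\[
\Big|\sum_u\zeta_u\Big|^2=1-\sum_{u,w}z_uz_w\big(1-\cos(t_u-t_w)\big)
\le\exp\Big(-z_v\sum_uz_u\big(1-\cos(t_u-t_v)\big)\Big).
\]
Integrating over the torus gives $\binom{2m}{\bn}z^{\bn}|\phi(\bn)|\le C\prod_{u\ne v}(1+n_u)^{-1/2}$. By Stirling's formula, $\binom{2m}{\bn}z^{\bn}\asymp\prod_{u\ne v}(1+n_u)^{-1/2}$. So $|\phi|\le C$.
\end{proof}

We next use the duality between the diffusion and the ancestral recombination graph \citep{EG90,GJL16}; see \citet{Alb23} for the graph with general partitions. Each lineage carries the set of loci at which it is ancestral to the sample. Each pair of lineages merges at rate one, and each lineage is split by $\cB$ at rate $\rho r_{\cB}/2$. These are the operations that the resampling and recombination parts of $\sL$ perform on a product of marginals $\prod_iz^{A_i}_{u_i}$.

For $F\in\cF_n$, the duality states that $\sP_tF=\E F_t$. Here $F_t(z)$ is the expectation of $\phi$ given the graph, when the ancestors at time $t$ receive independent types with law $z$ and mutation acts along the lineages. The number of lineages ancestral at any one locus is Kingman's death process. If $M_t$ is the largest of these $\ell$ numbers, then $F_t\in\cF_{\ell M_t}$, whatever the value of $\rho$.

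\begin{lemma}\label{lem:arg}
Let $F\in\cF_n$.
\begin{enumerate}
\item[(a)] The integral $G=\int_0^\infty(\sP_tF-\pi F)\dd t$ is a polynomial of degree at most $\ell n$, and $\sL G=\pi F-F$. Suppose that a linear functional $\sJ$ vanishes on constants and satisfies $|\sJ|\le a_m$ on $\cF_{\ell m}$ for $1\le m\le n$. Then $|\sJ G|\le C\sum_{m=1}^na_m/m^2$.
\item[(b)] For every integer $m\ge1$ there is $H\in\cF_{\ell m}$ with $\sup_\Delta|\sP_{4/m}F-H|\le C/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $m\ge2$, the expected time during which $M_t=m$ is at most $\ell/\binom m2$. Let $T$ be the first time at which $M_t=1$, so that $\E T\le2\ell$. Beyond time $T$ each locus has a single lineage, and the loci mutate independently by irreducible chains. So for $t\ge T$ we have $F_t-F_\infty\in Ce^{-c(t-T)}\cF_\ell$, where $F_\infty$ is a random constant bounded by one. Thus $\sP_tF\to\E F_\infty=\pi F$ at an integrable rate, within a finite-dimensional space of polynomials. This proves the claims about $G$. The last claim follows by splitting $\sJ G=\int_0^\infty\E[\sJ F_t]\dd t$ according to the value of $M_t$.

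(b) The time for Kingman's death process to reach at most $m$ lineages has mean at most $2/m$ and variance at most $C/m^3$. By Chebyshev's inequality, $\Prob(M_{4/m}>m)\le C/m$. Take $H=\E[F_{4/m};M_{4/m}\le m]$.
\end{proof}

\subsection{Sampling distribution}

Since $\pi(\sL G)=0$, the quantity $\gamma(\sL G)$ measures how far the Gaussian model is from being stationary. To compute it we use the expansions
\begin{align}
\Gamma(p+\sigma\xi)&=\Gamma(p)+\sigma\dot\Gamma-\sigma^2\xi\otimes\xi,\qquad\dot\Gamma=\diag(\xi)-p\otimes\xi-\xi\otimes p,\notag\\
R(p+\sigma\xi)&=-\frac\sigma2\sum_{|A|\ge2}\lambda_A\,\xi^A\otimes p^{[\ell]\setminus A}+\sum_{j\ge2}\sigma^jR_j.\label{eq:Rexp}
\end{align}
Each $R_j$ is a fixed linear combination of tensor products of $j$ arrays $\xi^A$ on disjoint sets with the vectors $x^k$ at the remaining loci. Under $\E_x$, it is therefore orthogonal to all polynomials in $\xi$ of degree less than $j$. Its entry at $u$ has $L^2$ norm at most $C\sqrt{p_u}$. Define the tensors
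\begin{align*}
T_3&=\tfrac12\E_x[\dot\Gamma\otimes\xi]-\tfrac12\langle p,\Sigma\rangle,&
S_3&=T_3+\tfrac12\E_x[R_2\otimes\xi\otimes\xi],\\
T_2&=\E_x[(\xi Q)\otimes\xi]-\tfrac12\sL_0\Sigma,&
S_2&=T_2-\tfrac12\Sigma,
\end{align*}
where $\sL_0$ and $\langle\cdot,\cdot\rangle$ act entrywise.

The entry $\Sigma_{uv}$ is a polynomial in $x$ divisible by $p_u$ and by $p_v$. By \eqref{eq:bracket} and Isserlis' theorem, each entry of $T_3$ and $S_3$ is likewise divisible by $p_u$ for each of its indices $u$. Moreover $|\sL_0p_u|\le Cb_u$. With the product rule for $\sL_0$, we obtain
\begin{equation}\label{eq:entries}
\begin{gathered}
|(T_3)_{uvw}|+|(S_3)_{uvw}|\le C\min\{p_u,p_v,p_w\},\qquad
\langle\Sigma_{uv},\Sigma_{uv}\rangle\le C\min\{p_u,p_v\},\\
|\sL_0\Sigma_{uv}|\le C\min\{b_u,b_v\},\qquad
|\E_x[(\xi Q)_u\xi_v]|\le Cp_v,\qquad |(S_2)_{uv}|\le Cb_v.
\end{gathered}
\end{equation}
Finally, put $\Xi=\sum_u|\xi_u|/\sqrt{p_u}$. Since $\Sigma_{uu}\le Cp_u$,
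\begin{equation}\label{eq:subg}
|\xi|_{p,m}\le\sqrt m\,\Xi,\qquad\E_xe^{c\Xi^2}\le C.
\end{equation}

\begin{proposition}\label{prop:key}
Let $G$ be a polynomial with $[G]_m\le1$, where $1\le m\le c\rho$. Then $|\gamma(\sL G)|\le Cm^2\eta(m)/\rho$, and
\begin{equation}\label{eq:refined}
\Big|\rho\,\gamma(\sL G)-\E\big\{\nabla^3G(p)[S_3]+\nabla^2G(p)[S_2]\big\}\Big|\le\frac{Cm^3\eta(m)}{\rho}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma=\rho^{-1/2}$, and evaluate all derivatives of $G$ at $p+\sigma\xi$. The function $\bar G(x)=\E_xG(p+\sigma\xi)$ is a polynomial in the mean $p$ and the covariance $\sigma^2\Sigma$. Its derivative with respect to the covariance is $\frac12\E_x\nabla^2G$. Since $\langle p,p\rangle=\sum_k\Gamma_{\{k\}}$, the chain rule gives
\[
\sL_0\bar G=\E_x\Big\{\nabla G[pQ]+\tfrac12\sum_k\nabla^2G[\Gamma_{\{k\}}]
+\tfrac{\sigma^2}2\nabla^2G[\sL_0\Sigma]+\tfrac{\sigma^2}2\nabla^3G[\langle p,\Sigma\rangle]
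+\tfrac{\sigma^4}8\nabla^4G[\langle\Sigma,\Sigma\rangle]\Big\}.
\]
In $\E_x\sL G(Z)$, apply Gaussian integration by parts to the terms whose coefficients are linear in $\xi$. The linear part of \eqref{eq:Rexp} contributes $-\frac12\sum_{|A|\ge2}\E_x\nabla^2G[\Gamma_A]$. By \eqref{eq:Sigma}, this cancels all of $\Gamma(p)$ except $\sum_k\Gamma_{\{k\}}$. Hence $\E_x\sL G(Z)-\sL_0\bar G=\sigma^2\Psi_\sigma$, where
\[
\Psi_\sigma=\E_x\Big\{\nabla^3G[T_3]+\nabla^2G[T_2]-\tfrac12\nabla^2G[\xi\otimes\xi]
-\tfrac{\sigma^2}8\nabla^4G[\langle\Sigma,\Sigma\rangle]+\sum_{j\ge2}\sigma^{j-4}\nabla G[R_j]\Big\}.
\]
As $\E\sL_0\bar G=0$, we have $\rho\,\gamma(\sL G)=\E\Psi_\sigma$. By the orthogonality of the $R_j$ and the symmetry $\xi\mapsto-\xi$, the function $\Psi_\sigma$ is a polynomial in $\sigma^2$. Its constant term is $\nabla^3G(p)[S_3]+\nabla^2G(p)[S_2]$.

We bound $\Psi_\sigma$ for complex $\sigma$ with $|\sigma|^2\le c/m$. Put $\tau=\sum_u\psi(mp_u)$, so that $\E\tau=\eta(m)$ and $m^{3/2}\le Cm^2\tau$. In each entry of a tensor, apply \eqref{eq:entries} with the index of smallest weight. Using also the Cauchy--Schwarz inequality for $\langle\cdot,\cdot\rangle$, we get
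\[
|T_3|\le C\sum_u\frac{p_u}{\omega_u^3}=Cm^2\tau,\qquad
|\langle\Sigma,\Sigma\rangle|\le C\sum_u\frac{p_u}{\omega_u^4}\le Cm^3\tau,\qquad
|\sL_0\Sigma|\le Cm^2\sum_u\frac{b_u}{1+mp_u}.
\]
Since $p_v/\omega_v\le\sqrt m$ and $1/\omega_u\le m$, the other part of $T_2$ has norm at most $Cm^{3/2}$. Also $|\xi\otimes\xi|\le m\Xi^2$. In the terms containing $R_j$, we may subtract from $\nabla G(p+\sigma\xi)$ its Taylor polynomial of degree one at $p$. By \eqref{eq:cauchy} and \eqref{eq:subg}, each such term is then at most
\[
C\,\E_x\big[|R_j|\,|\xi|^2e^{2|\sigma\xi|^2}\big]\le Cm^{3/2}.
\]
Apply \eqref{eq:cauchy} and \eqref{eq:subg} to the other terms, and use Lemma~\ref{lem:one}(b). This gives $|\E\Psi_\sigma|\le Cm^2\eta(m)$ throughout the disc, which proves the first claim. Schwarz's lemma in the variable $\sigma^2$ gives \eqref{eq:refined}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(i)]
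Let $F\in\cF_n$ and take $G$ from Lemma~\ref{lem:arg}(a), so that $\pi F-\gamma F=\gamma(\sL G)$. The function $G\circ\Pi$ depends only on the allele frequencies. For such a function $g$,
\[
\sL g=\sL_0g+\sum_{k<l}\nabla_{x^k}\nabla_{x^l}g\,[D^{\{k,l\}}],
\]
and this has mean zero under $\gamma$. So we may replace $G$ by $G-G\circ\Pi$. Now $\rho\sR G=\pi F-F-\sL_1G$, and \eqref{eq:SR} gives $G-G\circ\Pi=\rho^{-1}\sS(F+\sL_1G)$. Therefore
\[
\rho(\pi F-\gamma F)=\gamma(\sL\sS F)+\sJ G,\qquad\text{where }\sJ H=\gamma(\sL\sS\sL_1H).
\]
Let $c_0$ be small. Lemma~\ref{lem:poly}(b),(c) and Proposition~\ref{prop:key} bound the first term by $Cn^2\eta(n)/\rho$. They also give $|\sJ|\le Cm^3\eta(m)/\rho$ on $\cF_{\ell m}$ for $m\le n$. By Lemmas~\ref{lem:arg}(a) and~\ref{lem:one}(a),
\[
|\sJ G|\le\frac C\rho\sum_{m=1}^nm\,\eta(m)\le\frac{Cn^2\eta(n)}{\rho}.\qedhere
\]
\end{proof}

\subsection{Stationary distribution}

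Lemma~\ref{lem:arg}(b) reduces the population to a sample, at the cost of running the diffusion for a time $O(1/\rho)$. We must show that the Gaussian model hardly changes in that time.

On the real points of $\mathbb H$ with positive allele frequencies $x^k=z^k$, the law $\gamma$ has density
\[
f_0(z)=\varpi(x)e^{-\rho V(z)},\qquad
V(z)=\frac12\sum_{|A|\ge2}\lambda_A\sum_{u\in\prod_{k\in A}E_k}\frac{D^A_u(z)^2}{\prod_{k\in A}x^k_{u_k}}.
\]
Here $\varpi$ is a normalizing constant times the product of the one-locus densities and of fixed real powers of the $x^k_i$. Indeed, $\Gamma(x^k)$ with one row and the matching column deleted has determinant $\prod_ix^k_i$.

Put $\Theta=1+\rho V$ and $\kappa=\rho\min_u(\Pi z)_u$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals one on $(-\infty,1/2]$ and zero on $[1,\infty)$. For a large constant $K$, define
\[
f=f_0\prod_u\chi\Big(\frac{K\Theta}{\rho(\Pi z)_u}\Big),\qquad
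\bar f=(1+\kappa)^{-1/2}\Theta^{3/2}f_0.
\]
Then $f$ is supported in $\Omega=\{K\Theta\le\kappa\}$, and $0\le f_0-f\le C\bar f$. Under $\gamma$, the variable $2\rho V$ is chi-squared with a fixed number of degrees of freedom, independently of $x$. With \eqref{eq:subg}, this gives
\begin{equation}\label{eq:envelope}
\int\bar f(z)\exp\big(|z-\Pi z|^2_{\Pi z,m}\big)\dd z\le C\eps(\rho),\qquad1\le m\le c\rho.
\end{equation}

\begin{lemma}\label{lem:adjoint}
If $K$ is large enough, then $\Omega$ is a compact subset of the interior of $\Delta$, and the formal adjoint of $\sL$ satisfies $|\sL^*f|\le C\rho\bar f$.
\end{lemma}

\begin{proof}
Fix $z_0\in\Omega$, put $p=\Pi z_0$, and freeze $\kappa=\rho p_*\ge K$. Use the chart
\[
z_u=p_u+\sqrt{p_*p_u}\,y_u,\qquad\sum_u\sqrt{p_u}\,y_u=0,
\]
in which $|z_u/p_u-1|\le\|y\|_2$. The matrices $\diag(p)^{-1/2}\Gamma_A\diag(p)^{-1/2}$, $A\ne\varnothing$, are orthogonal projections that decompose the $y$-space. Let $\Lambda$ act as $\lambda_A$ on the $A$th component, where $\lambda_{\{k\}}=0$. At $z_0$ the one-locus components vanish, so
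\begin{equation}\label{eq:ysmall}
\|y\|_2^2\le CV/p_*\le C\Theta/\kappa\le C/K.
\end{equation}
For large $K$ we thus have $\|y\|_2\le1/4$ at $z_0$, which proves the first claim.

Put $\hat V=V/p_*$ and $\hat R_u=R_u/\sqrt{p_*p_u}$. These are bounded analytic functions on the complex ball $\|y\|_2\le3/4$. Indeed, $\sum_u|z_u|^2/p_u=1+p_*\|y\|_2^2$, and this sum decreases under marginalization and is multiplicative under tensor products. So every tensor product of marginals of $z$, on a set $A$ of loci, is within $C\sqrt{p_*}$ of $p^A$ in the $\ell^2$ norm with weights $1/p^A$. Both $R$ and $D^A$ are combinations of such products with coefficients summing to zero. The definition of $V$ and \eqref{eq:Rexp} identify the leading terms:
\[
\hat V=\tfrac12y\cdot\Lambda y+O(\|y\|_2^3),\qquad\hat R=-\tfrac12\Lambda y+O(\|y\|_2^2).
\]
By analyticity, these expansions may be differentiated on $\|y\|_2\le1/2$.

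Marginalization maps the real ball $\|y\|_2\le1/2$ linearly into the ball of Lemma~\ref{lem:one}(d). The argument of $\chi$ is $K(\kappa^{-1}+\hat V)p_*/(\Pi z)_u$, which has bounded derivatives. Hence $f=f_1e^{-\kappa\hat V}$, where the derivatives of $f_1$ of orders $0$ to $3$ are at most $C\varpi(x)$.

In this chart $p_*\sL=\frac12\nabla^2[a_2]+\nabla[a_1+\kappa\hat R]$. The coefficients $a_1,a_2$ and their derivatives are bounded, and $a_2=I+O(\|y\|_2)$. Therefore
\begin{align*}
p_*\sL^*f={}&\kappa^2f\,\big(\tfrac12\nabla\hat V\cdot a_2\nabla\hat V+\hat R\cdot\nabla\hat V\big)
-\kappa f\,\big(\tfrac12\nabla^2\hat V[a_2]+\operatorname{div}\hat R\big)\\
&+O\big((1+\kappa\|y\|_2)f_0\big).
\end{align*}
The leading terms cancel in both brackets. The first bracket is $O(\|y\|_2^3)$ and the second is $O(\|y\|_2)$. By \eqref{eq:ysmall}, $|\sL^*f|\le Cp_*^{-1}\kappa^{1/2}\Theta^{3/2}f_0\le C\rho\bar f$ at $z_0$.
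\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}(ii)]
The inequality $\cE_n^+\le\|\pi-\gamma\|$ is immediate. Let $\tilde\gamma=f\dd z$, so that $\|\gamma-\tilde\gamma\|\le C\eps(\rho)$. Take $F\in\cF_n$ with $n$ arbitrary. Put $m=\lfloor c_0\rho/\ell\rfloor$ and $t=4/m$, and take $H$ from Lemma~\ref{lem:arg}(b). Since $\pi F=\pi\sP_tF$,
\begin{equation}\label{eq:four}
\pi F-\tilde\gamma F=(\pi-\tilde\gamma)(\sP_tF-H)+(\pi-\gamma)H+(\gamma-\tilde\gamma)H+\int_0^t\tilde\gamma(\sL\sP_sF)\dd s.
\end{equation}
The first term is $O(1/\rho)$. The second is $O(\eta(\rho))$ by part (i). The third is $O(\eps(\rho))$ by Lemma~\ref{lem:poly}(a) and \eqref{eq:envelope}. The fourth is at most $t\int|\sL^*f|\le C\eps(\rho)$ in absolute value. By Bernstein approximation, every continuous function on $\Delta$ bounded by one is a uniform limit of such $F$. Hence $\|\pi-\tilde\gamma\|\le C\eps(\rho)$.
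\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(i)]
We construct a polynomial $G$ for which $\gamma(\sL G)$ is as large as Proposition~\ref{prop:key} allows. Let $s_0\le1/2$ be a small constant, chosen below. Let $n\le c\rho$, and suppose that $m=ns_0^2\ge1$. Choose a haplotype $u$ with $\E\psi(mp_u)\ge\eta(m)/|E|$, and abbreviate $x_k=z^k_{u_k}$.

\emph{Step 1: the test function.} For $A\subseteq[\ell]$, put $Y_A=z^A_u\prod_{k\notin A}x_k$ and $\tau_A=(-1)^{\ell-|A|}$, so that $\sum_A\tau_AY_A=D^{[\ell]}_u$. Define
\[
F_s=\prod_{A\subseteq[\ell]}\big(1+Y_A(e^{\ii\tau_As}-1)\big)^n,\qquad
W=\prod_k(1-x_k)(1-2x_k),
\]
\[
F=W\int_0^{s_0}\operatorname{Im}F_s\,\frac{\mathrm ds}s,\qquad
G=\int_0^1F\circ\Phi_t\dd t,
\]
where the imaginary part is taken coefficientwise. The function $F_s$ is the characteristic function of a signed sum of independent binomial counts, which can be read from a sample of size $2^\ell\ell n$. Since $|\int_0^{s_0}\sin(js)\dd s/s|\le2$ for all $j$, we have $\|F\|_{Cn}\le C$ and $\|G\|_{Cn}\le C$. Also $\sR G=F\circ\Phi_1-F$. Lemma~\ref{lem:poly}(b) now gives $\|\sL G\|_{Cn}\le C\rho$. By Lemma~\ref{lem:poly}(d) and $\pi(\sL G)=0$, there is a constant integer $K_1$ with
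\begin{equation}\label{eq:lowerstart}
|\gamma(\sL G)|\le C\rho\,\cE_{K_1n}.
\end{equation}

\emph{Step 2: derivatives at $p$.} At $z=p$ all the $Y_A$ equal $p_u$. Half of the signs $\tau_A$ are positive, so $F_s(p)$ is the real number
\[
e_s=\big(1-2p_u(1-p_u)(1-\cos s)\big)^{2^{\ell-1}n},\qquad
e^{-Cns^2p_u}\le e_s\le e^{-cns^2p_u(1-p_u)}.
\]
For $1\le j\le3$, the derivative of $F_s$ with respect to $Y_{A_1},\dots,Y_{A_j}$ at this point is
\begin{equation}\label{eq:Fder}
e_s(\ii ns)^j\,\tau_{A_1}\cdots\tau_{A_j}\big(1+O(s+1/n)\big).
\end{equation}
Each $Y_A\circ\Phi_t$ is a convex combination of the functions $z\mapsto z^{\cB}_u$. At $p$ we have $\partial_vz_u^{\cB}=\sum_{B\in\cB}\mathbf 1\{v=u\text{ on }B\}\prod_{k\notin B}x_k$. The definitions of $p_v$ and $b_v$ then give
\begin{equation}\label{eq:slot}
p_v|\partial_v(Y_A\circ\Phi_t)|\le Cp_u,\qquad b_v|\partial_v(Y_A\circ\Phi_t)|\le Cb_u.
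\end{equation}

Write $\lambda=\lambda_{[\ell]}$ and $g_v=\prod_k(\mathbf 1\{v_k=u_k\}-x_k)$. By \eqref{eq:Rexp}, the derivative of $D_u^{[\ell]}\circ\Phi_t$ at $p$ along $\mathbb T$ is $e^{-\lambda t/2}g$. We contract $S_3$ with $g^{\otimes3}$. The term $\langle p,\Sigma\rangle$ contributes nothing, because $g$ is orthogonal to the derivatives of $p$ with respect to each $x^k$. The term with $R_2$ contributes nothing, because $g\cdot\xi=\xi^{[\ell]}_u$ is independent of the centred array $R_2$. Finally, $g\cdot p=0$ and $(\Sigma g)_v=p_vg_v/\lambda$. Hence
\begin{equation}\label{eq:skew}
S_3\cdot g^{\otimes3}=\frac1{2\lambda}\sum_vp_vg_v^3=\frac{p_uW}{2\lambda}.
\end{equation}

\emph{Step 3: the leading term.} We compute $\Psi_0=\nabla^3G(p)[S_3]+\nabla^2G(p)[S_2]$ by the chain rule. Note that $W\circ\Phi_t=W$, that $|W|\le(1-p_u)^2$, and that $\|\nabla W\|_2\le C(1-p_u)$. Sort the terms by the order $j$ of the derivative of $F_s$ with respect to the $Y_A$.

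Terms with $j=0$ are real, so they do not contribute. Terms with $j=1$ are $O(ns)$. Every term with $j=2$ contains $W$ or $\nabla W$. It also has a first derivative of some $Y_A\circ\Phi_t$ in one slot of $S_3$, or in both slots of $S_2$. By \eqref{eq:entries} and \eqref{eq:slot}, it is $O(e_sn^2s^2(1-p_u)b_u)$. The terms with $j=3$ are given by \eqref{eq:Fder} and \eqref{eq:skew}, and their error is controlled by \eqref{eq:entries} and \eqref{eq:slot}. So, for a constant $c_1>0$,
\[
-\Psi_0=\int_0^{s_0}e_s\Big\{c_1n^3s^2p_uW^2+O\big(n^3s^3p_u(1-p_u)^2+n^2s(1-p_u)b_u\big)\Big\}\dd s+O(n).
\]
We use $\int_0^{s_0}s^je^{-as^2}\dd s\asymp s_0^{j+1}(1+as_0^2)^{-(j+1)/2}$ for $a\ge0$, together with
\[
\frac{1-p_u}{1+mp_u(1-p_u)}\le\frac1{1+mp_u}.
\]
This gives
\[
-\Psi_0\ge cn^2s_0W^2\psi(mp_u)-Cn^2s_0^2\Big(\psi(mp_u)+\frac{b_u}{1+mp_u}\Big)-Cn.
\]

For each $k$ and all $a\ge0$,
\[
\E\big[(1-x_k)^2(1-2x_k)^2\psi(ax_k)\big]\ge c\,\E\psi(ax_k).
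\]
Indeed, the weight is bounded below on $\{x_k<1/4\}$. On $\{x_k\ge1/4\}$ we have $\psi(ax_k)\asymp\psi(a)$, and the weight has positive integral there by Lemma~\ref{lem:one}(d). Applying this to one locus at a time gives $\E[W^2\psi(mp_u)]\ge c\eta(m)$. With Lemma~\ref{lem:one}(b), we obtain
\[
-\E\Psi_0\ge n^2s_0(c-Cs_0)\eta(m)-Cn,
\]
where the constants do not depend on $s_0$.

Fix $s_0$ small. By Lemma~\ref{lem:one}(a), $|\E\Psi_0|\ge cn^2\eta(n)$ for all large $n$. If also $n/\rho$ is small enough, \eqref{eq:refined} and \eqref{eq:lowerstart} give $\cE_{K_1n}\ge c(n/\rho)^2\eta(n)$. For general $n_0\le n\le c_0\rho$, apply this with $\lfloor c_2n\rfloor$ in place of $n$, for a small constant $c_2$. The monotonicity of $\cE_n$ and Lemma~\ref{lem:one}(a) finish the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(ii)]
The constant test function gives $\cE_n^+\ge\Prob(Z\notin\Delta)$. If $p_u=p_*$, then every allele of $u$ has frequency at most $1/2$, so $\Sigma_{uu}\ge2^{-\ell}p_*$. Considering the event $Z_u<0$, we find for each $a>0$ a constant $c_a>0$ with
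\begin{equation}\label{eq:outside}
\cE_n^+\ge c_a\Prob(\rho p_*\le a).
\end{equation}
Now let $m=\lfloor c_0\rho\rfloor\le n$. If $Z\notin\Delta$, then $\Xi^2\ge\rho p_*$. For small $c_0$, part (i), Lemma~\ref{lem:poly}(a) and \eqref{eq:subg} therefore give
\[
c\,\eta(\rho)\le\cE_m\le\cE_m^++\E\big[\|Z\|_1^m;Z\notin\Delta\big]\le\cE_n^++C\,\E e^{-c\rho p_*}.
\]
The last expectation is at most $\Prob(\rho p_*\le a)+\eta(\rho)\sup_{s\ge a}e^{-cs}/\psi(s)$. Taking $a$ large and using \eqref{eq:outside}, we get $\eta(\rho)\le C\cE_n^+$. Finally, $\eps(\rho)\le2\eta(\rho)+|E|\,\Prob(\rho p_*\le1)\le C\cE_n^+$.
\end{proof}

\section{Moran model}\label{sec:moran}

\subsection{A local limit theorem}

Consider $N\ge\rho$ individuals, each of which is replaced at rate $N/2$. With probability $1-\rho/N$, the new individual copies a uniformly chosen parent. With probability $r_{\cB}\rho/N$, it copies each block of $\cB$ from an independent, uniformly chosen parent. Individuals also mutate according to $Q$. The haplotype frequencies lie in $\Delta^N=\Delta\cap N^{-1}\mathbb Z^E$. With $\bd_{uv}=(\be_v-\be_u)/N$, their generator is
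\begin{equation}\label{eq:moran}
\sL^NG(z)=\sum_{u\ne v}a_{uv}(z)\{G(z+\bd_{uv})-G(z)\},\qquad
a_{uv}=\tfrac12N^2z_uz_v+N\rho z_uR_v+Nz_uQ_{uv}.
\end{equation}
We call the three parts of $a_{uv}$ resampling, recombination and mutation. Let $\pi^N$ be the stationary law.

For real $z\in\mathbb H$, let $\lfloor z\rfloor_N$ be obtained by rounding all but one fixed coordinate down to a multiple of $1/N$, and adjusting the remaining coordinate so that the sum is one. Let $\gamma^N$ be the law of $\lfloor Z\rfloor_N$.

\begin{theorem}\label{thm:moran}
For all $N\ge\rho\ge1$,
\[
\|\pi^N-\gamma^N\|\le C\eps(\rho).
\]
For $\rho\ge\rho_0$, the supremum of the left side over $N$ is at least $c\,\eps(\rho)$.
\end{theorem}

The proof follows \eqref{eq:four}, but ancestors are now sampled without replacement. Let $\cF_n^N$ be the set of polynomials
\[
F(\zeta)=\binom Nn^{-1}\sum_{\bn}\phi(\bn)\prod_u\binom{N\zeta_u}{n_u},\qquad|\phi|\le1,
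\]
where $\bn$ runs over the count vectors of total size $n\le N$. We need three estimates.

\begin{lemma}\label{lem:hyper}
If $F\in\cF_n^N$ and $n\le N/8$, then $[F]_{Cn}\le C$.
\end{lemma}

\begin{proof}
Let $\zeta=p+h$, $s=n/N$ and $\mu_u(j)=\binom{N\zeta_u}js^j(1-s)^{N\zeta_u-j}$ for $j\ge0$. Since $\binom Nns^n(1-s)^{N-n}\ge cn^{-1/2}$,
\begin{equation}\label{eq:hyper}
|F(\zeta)|\le C\sqrt n\sum_{\bn}\prod_u|\mu_u(n_u)|.
\end{equation}
The Fourier series of $\mu_u$ is $\hat\mu_u(t)=e^{n\zeta_u\beta(t)}$, where $\beta(t)=s^{-1}\log(1+s(e^{\ii t}-1))$. For $|t|\le\pi$ we have $\operatorname{Re}\beta\le-ct^2$ and $|\beta|+|\beta'-\ii|\le C|t|$. Put $\varsigma_u=\sqrt{1+np_u}$, so that $n|h_u|\le\varsigma_u|h|$ with $|h|=|h|_{p,n}$. Then
\[
|\hat\mu_u|\le Ce^{C|h|^2-c\varsigma_u^2t^2},\qquad
|\hat\mu_u'-\ii np_u\hat\mu_u|\le C\varsigma_u(|h|+\varsigma_u|t|)\,|\hat\mu_u|.
\]
By Fourier inversion and Parseval's identity,
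\[
\sup_j|\mu_u(j)|+\sum_j\Big(1+\frac{(j-np_u)^2}{\varsigma_u^2}\Big)|\mu_u(j)|^2\le\frac{Ce^{C|h|^2}}{\varsigma_u}.
\]
The Cauchy--Schwarz inequality gives $\sum_j|\mu_u(j)|\le Ce^{C|h|^2}$. In \eqref{eq:hyper}, use the supremum bound for a most frequent haplotype, which has $\varsigma_u\ge c\sqrt n$, and the bound on the sum for the others.
\end{proof}

\begin{lemma}\label{lem:forward}
If $G$ is a polynomial with $[G]_m\le1$ and $1\le m\le c\rho$, then $|\gamma(\sL^NG)|\le Cm^2\eps(m)/\rho$.
\end{lemma}

\begin{proof}
Expand the resampling part of \eqref{eq:moran} to third order in $\bd=\bd_{uv}$, and the other two parts to first order. The odd resampling terms cancel by symmetry in $u$ and $v$, and the remaining terms sum to $\sL G$. By Proposition~\ref{prop:key}, it suffices to show that each remainder has conditional mean $O(m^2\delta/N)$, where $\delta=(1+mp_*)^{-1/2}\ge(2m)^{-1/2}$.

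Put $h=Z-p$. We have
\[
|\bd|=\frac{\omega_u^{-1}+\omega_v^{-1}}N\le\frac{2m\delta}N,\qquad
|Z_u|\le(1+|h|)m\omega_u^2,\qquad m\omega_u^2\le2.
\]
By \eqref{eq:cauchy} and \eqref{eq:subg}, the resampling remainder has mean at most $CN^2m^2\omega_u^2\omega_v^2|\bd|^4\le Cm^3\delta^2/N^2$. The mutation remainder has mean at most $CN|\bd|^2\le Cm^2\delta^2/N$.

The recombination remainder is $N\rho R_v(Z)G_1(Z)$, where
\[
G_1(z)=z_u\{G(z+\bd)-G(z)-\nabla G(z)[\bd]\}.
\]
By \eqref{eq:Rexp}, $R_v(Z)$ has conditional mean zero and $L^2$ norm at most $C\omega_v\sqrt{m/\rho}$. So we may subtract $G_1(p)$ from $G_1(Z)$. By \eqref{eq:cauchy}, the difference is at most $Cm\omega_u^2|h||\bd|^2e^{C|h|^2}$. The mean of the remainder is thus at most
\[
CNm^2\omega_v\omega_u^2|\bd|^2\le\frac{Cm^2}N\Big(\omega_v+\frac{\omega_u^2}{\omega_v}\Big)\le\frac{Cm^2\delta}N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lattice}
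Let $\nu$ give each lattice point $z$ the mass $f(z)$ times the volume of a rounding cell. If $K$ and $\rho$ are large enough, then $\|\nu-\gamma^N\|\le C\eps(\rho)$, and $|\nu(\sL^NF)|\le C\rho\,\eps(\rho)$ whenever $|F|\le1$ on $\Delta^N$.
\end{lemma}

\begin{proof}
Use the chart of Lemma~\ref{lem:adjoint} at $z_0\in\Omega$. A displacement of size $O(1/N)$ in $z$ has length $O(1/\kappa)$ in $y$. For large $K$ it stays in $\|y\|_2\le1/2$, and it changes $f_0$, $\Theta$ and $\bar f$ by bounded factors. In such a neighbourhood of $z_0$, the representation $f=f_1e^{-\kappa\hat V}$ and \eqref{eq:ysmall} give
\[
\|\nabla_y^jf\|_2\le C(\kappa\Theta)^{j/2}f_0\quad(j\le3),\qquad\|\hat R\|_2\le C(\Theta/\kappa)^{1/2}.
\]
In particular $|f(z)-f(\lfloor z\rfloor_N)|\le C\bar f(z)$ everywhere. With \eqref{eq:envelope} and $f_0-f\le C\bar f$, this proves the first claim.

For the second, sum by parts and consider
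\[
(\sL^N)^*f(z)=\sum_{u\ne v}\{(a_{uv}f)(z-\bd_{uv})-(a_{uv}f)(z)\}.
\]
Expanding the resampling part to second order and the others to first order gives $\sL^*f$. In the chart, the step $\bd_{uv}$ has length $d\le CN^{-1}(p_*\min\{p_u,p_v\})^{-1/2}\le C/\kappa$. The three remainders are at most $C\Theta^{3/2}f_0$ times
\[
N^2p_up_v\,d^3\kappa^{3/2},\qquad N\rho\,p_u\sqrt{p_*p_v}\,d^2\kappa^{1/2},\qquad Nd^2\kappa,
\]
respectively. Since $\rho\le N$, each of these is at most $C\kappa^{1/2}/p_*$. With Lemma~\ref{lem:adjoint}, we get $|(\sL^N)^*f|\le C\rho\bar f$. The left side vanishes except within one step of $\Omega$, where $\bar f$ varies by a bounded factor on each cell. So the lattice sum is bounded by \eqref{eq:envelope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moran}]
By Lemma~\ref{lem:one}(a), we may assume that $\rho$ is large. Trace the ancestry of distinct individuals through the replacement events. At any one locus the parent is uniform, so each pair of lineages merges at rate $2\cdot(N/2)/N=1$. If the initial population is placed in uniformly random order, the ancestors form a sample without replacement. The proof of Lemma~\ref{lem:arg} therefore applies to the Moran semigroup, with $\cF^N_{\min(n,N)}$ in place of $\cF_n$.

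Every function $F$ on $\Delta^N$ with $|F|\le1$ belongs to $\cF^N_N$. Let $m=\lfloor c_3\rho\rfloor$ for a small constant $c_3$, put $t=4/m$, and take $H\in\cF^N_{\ell m}$ from Lemma~\ref{lem:arg}(b). Use \eqref{eq:four} for the Moran model, with $\nu$ in place of $\tilde\gamma$. The first term is $O(1/\rho)$, and the fourth is $O(\eps(\rho))$ by Lemma~\ref{lem:lattice}.

For the second term, Lemma~\ref{lem:arg}(a) gives a polynomial $G$ of degree at most $\ell^2m$ with $\sL^NG=\pi^NH-H$ on $\Delta^N$. Both sides have degree at most $\ell^2m+\ell\le N$. Such polynomials are determined by their values on $\Delta^N$, so the identity holds on $\mathbb H$. Lemmas~\ref{lem:arg}(a), \ref{lem:hyper} and~\ref{lem:forward} now give
\[
|(\pi^N-\gamma)H|=|\gamma(\sL^NG)|\le\frac C\rho\sum_{j\le\ell m}\eps(j)\le\frac{C\eps(\rho)}\rho\sum_{j\le\ell m}\sqrt{\rho/j}\le C\eps(\rho).
\]

For the third term, Lemma~\ref{lem:hyper} and \eqref{eq:envelope} give $|(\gamma-\tilde\gamma)H|\le C\eps(\rho)$. By \eqref{eq:cauchy} and $m\asymp\rho\le N$, for $z\in\Omega$ we have
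\[
|H(\lfloor z\rfloor_N)-H(z)|\le C(1+\kappa)^{-1/2}\exp\big(C|z-\Pi z|^2_{\Pi z,m}\big).
\]
So rounding $\tilde\gamma$ changes the mean of $H$ by $O(\eps(\rho))$. The rounded measure is within $C\eps(\rho)$ of $\nu$, and both live on $\Delta^N$, where $|H|\le1$. Hence $|(\gamma-\nu)H|\le C\eps(\rho)$. We conclude that $\|\pi^N-\nu\|\le C\eps(\rho)$, and Lemma~\ref{lem:lattice} gives the upper bound.

Finally, fix $\rho\ge\rho_0$ and let $N\to\infty$. Then $\sL^NG\to\sL G$ uniformly on $\Delta$ for each polynomial $G$, so $\pi^N\to\pi$ weakly. Also $\gamma^N\to\gamma$ weakly. Therefore $\liminf_N\|\pi^N-\gamma^N\|\ge\|\pi-\gamma\|\ge c\,\eps(\rho)$.
\end{proof}

\subsection{Stationary fluctuations in linkage disequilibrium}

Theorem~\ref{thm:JFS}(i) assumes that the initial fluctuations converge. At stationarity, Theorem~\ref{thm:moran} supplies this convergence.

\begin{corollary}\label{cor:OU}
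Let $z(t)$ be the stationary Moran process, and let $\rho\to\infty$ with $N\ge\rho$ arbitrary. Then
\[
\Big(\big(z^k(t/\rho)\big)_k,\ \big(\sqrt\rho\,D^A(z(t/\rho))\big)_{|A|\ge2}\Big)_{t\ge0}
\]
converges in law, in Skorokhod space, to $(x,(U^A(t))_A)_{t\ge0}$. Here $x\sim\bigotimes_k\pi_k$ is constant in time. Given $x$, the $U^A$ are independent, centred, stationary Ornstein--Uhlenbeck processes, with covariance $\lambda_A^{-1}e^{-\lambda_At/2}\bigotimes_{k\in A}\Gamma(x^k)$ at lag $t$.
\end{corollary}

\begin{proof}
The initial values converge by Theorem~\ref{thm:moran}, since $\sqrt\rho/N\to0$. The jumps of the rescaled process are $O(\rho^{-1/2})$. The allele frequencies have infinitesimal means and covariances $O(1/\rho)$. Write $U^A$ also for $\sqrt\rho D^A$. By \eqref{eq:moran}, \eqref{eq:Rexp} and \eqref{eq:Sigma}, the infinitesimal mean of $U^A$ is $-\lambda_AU^A/2+O(\rho^{-1/2})$. The infinitesimal covariance of $U^A$ and $U^B$ is $\mathbf 1\{A=B\}\bigotimes_{k\in A}\Gamma(x^k)+O(\rho^{-1/2})$. These estimates are uniform on bounded sets. The limiting martingale problem is well posed, so the diffusion approximation theorem \citep[Theorem 7.4.1]{EK86} applies.
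\end{proof}

\begin{remark}
In the Moran model of \citet{JFS15}, recombination events occur in addition to resampling events. A time change turns it into our model, with $\rho$ and each $\theta_k$ multiplied by $N/(N+\rho)$. The constants in our upper bounds are uniform for $\theta_k$ in compact subsets of $(0,\infty)$, and $\pi_k$ is weakly continuous in $\theta_k$. So Corollary~\ref{cor:OU} also holds for their model, for every $\beta\in(0,1)$.
\end{remark}

\section{Discussion}\label{sec:discussion}

The Gaussian model approximates the stationary population itself, and not only its low moments. Its error has two sources. LD is skewed, by an amount of order $(\rho p_u)^{-1/2}$ for a haplotype of frequency $p_u$. And when $\rho p_u$ is of order one or less, the model gives negative frequencies with probability bounded away from zero. Theorem~\ref{thm:main} shows that these two effects account for the order of the error. Under parent-independent mutation with $\alpha<1/2$, rare haplotypes dominate, and the population error decays only like $\rho^{-\alpha}$ up to logarithms. For small mutation rates, a better model would therefore have to treat rare haplotypes differently.

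Our results have limits. They concern neutral, stationary populations, and the constants depend on the numbers of loci and alleles. The lower bound for samples requires $n\ge n_0$; some such condition is needed, since $\cE_1=0$. For the Moran model we have shown that $\eps(\rho)$ is the best bound that is uniform in $N$, but we have not found the exact order for each pair $(N,\rho)$.

\begin{thebibliography}{99}

\bibitem[Alberti(2023)]{Alb23}
Alberti, F. (2023). Asymptotic sampling distributions made easy: loose linkage in the ancestral recombination graph. arXiv:2301.07394.

\bibitem[Baake and Baake(2016)]{BB16}
Baake, E. and Baake, M. (2016). Haldane linearisation done right: solving the nonlinear recombination equation the easy way. \emph{Discrete Contin. Dyn. Syst.} \textbf{36}, 6645--6656.

\bibitem[Barbour(1990)]{Bar90}
Barbour, A. D. (1990). Stein's method for diffusion approximations. \emph{Probab. Theory Related Fields} \textbf{84}, 297--322.

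\bibitem[Bhaskar and Song(2012)]{BS12}
Bhaskar, A. and Song, Y. S. (2012). Closed-form asymptotic sampling distributions under the coalescent with recombination for an arbitrary number of loci. \emph{Adv. Appl. Probab.} \textbf{44}, 391--407.

\bibitem[Braverman(2022)]{Bra22}
Braverman, A. (2022). The prelimit generator comparison approach of Stein's method. \emph{Stoch. Syst.} \textbf{12}, 181--204.

\bibitem[Braverman and Gan(2023)]{BG23}
Braverman, A. and Gan, H. L. (2023). Steady-state Dirichlet approximation of the Wright--Fisher model using the prelimit generator comparison approach of Stein's method. arXiv:2312.10831.

\bibitem[Ethier(1979)]{Eth79}
Ethier, S. N. (1979). A limit theorem for two-locus diffusion models in population genetics. \emph{J. Appl. Probab.} \textbf{16}, 402--408.

\bibitem[Ethier and Griffiths(1990)]{EG90}
Ethier, S. N. and Griffiths, R. C. (1990). On the two-locus sampling distribution. \emph{J. Math. Biol.} \textbf{29}, 131--159.

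\bibitem[Ethier and Kurtz(1986)]{EK86}
Ethier, S. N. and Kurtz, T. G. (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley, New York.

\bibitem[Gan, R\"ollin and Ross(2017)]{GRR17}
Gan, H. L., R\"ollin, A. and Ross, N. (2017). Dirichlet approximation of equilibrium distributions in Cannings models with mutation. \emph{Adv. Appl. Probab.} \textbf{49}, 927--959.

\bibitem[Gilbarg and Trudinger(2001)]{GT01}
Gilbarg, D. and Trudinger, N. S. (2001). \emph{Elliptic Partial Differential Equations of Second Order}. Springer, Berlin.

\bibitem[Griffiths, Jenkins and Lessard(2016)]{GJL16}
Griffiths, R. C., Jenkins, P. A. and Lessard, S. (2016). A coalescent dual process for a Wright--Fisher diffusion with recombination and its application to haplotype partitioning. \emph{Theor. Popul. Biol.} \textbf{112}, 126--138.

\bibitem[Jenkins, Fearnhead and Song(2015)]{JFS15}
Jenkins, P. A., Fearnhead, P. and Song, Y. S. (2015). Tractable diffusion and coalescent processes for weakly correlated loci. \emph{Electron. J. Probab.} \textbf{20}, 1--25. Theorem numbers refer to arXiv:1405.6863.

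\bibitem[Jenkins and Song(2009)]{JS09}
Jenkins, P. A. and Song, Y. S. (2009). Closed-form two-locus sampling distributions: accuracy and universality. \emph{Genetics} \textbf{183}, 1087--1103.

\bibitem[Jenkins and Song(2010)]{JS10}
Jenkins, P. A. and Song, Y. S. (2010). An asymptotic sampling formula for the coalescent with recombination. \emph{Ann. Appl. Probab.} \textbf{20}, 1005--1028.

\bibitem[Jenkins and Song(2012)]{JS12}
Jenkins, P. A. and Song, Y. S. (2012). Pad\'e approximants and exact two-locus sampling distributions. \emph{Ann. Appl. Probab.} \textbf{22}, 576--607.

\bibitem[Wright(1949)]{Wri49}
Wright, S. (1949). Adaptation and selection. In \emph{Genetics, Paleontology and Evolution} (G. L. Jepsen, E. Mayr and G. G. Simpson, eds.), 365--389. Princeton University Press.

\end{thebibliography}

\end{document}
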